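# Paying the rounding error: a short proof for contracting in Markov decision processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bollini, Bacchiocchi, Castiglioni, Marchesi and Gatti study contracts for a farsighted agent who takes hidden actions in a finite-horizon MDP. They compute in polynomial time an ε-incentive-compatible policy worth at least as much as the best exactly incentive-compatible one. They then convert it into an exactly incentive-compatible policy of nearly optimal value. We give a short, self-contained proof of both results, with smaller policies. The idea is to pay the agent the discretization error in cash. With these tips, a single identity shows that the policy is exactly incentive compatible. Without them it is ε-incentive compatible, because the tips total at most ε.

## 1. Model and results

### The model

We use the model of [1]. There are finite sets $S$ of states and $A$ of actions, a horizon $H$, and an initial distribution on $S$. Each step $h\in\{1,\dots,H\}$ has transition probabilities $P_h(t\mid s,a)$, rewards $r_h(s,t)\in[0,1]$ and costs $c_h(s,a)\in[0,1]$. An action of cost zero is always available. All inputs are rational.

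A *contract with cap $B$* is a function $p:S\to[0,B]$. An *offer* is a contract together with a recommended action. At step $h$ in state $s$, the principal makes an offer $(p,a)$. The agent plays any action $a'$, and the next state $t$ is drawn from $P_h(\cdot\mid s,a')$. The principal receives $r_h(s,t)-p(t)$ and the agent receives $p(t)-c_h(s,a')$. Both maximize expected total utility.

A *history* lists the states and offers so far, but not the actions played. A *policy* assigns to each history a finitely supported distribution over offers. It is *direct* if each such distribution has at most one contract per recommended action. Its *value* is the principal's expected utility when the agent obeys the recommendations.

An agent's *strategy* maps a history and an offer to an action. It is a *best response* if it is optimal after every history and every offer that the policy can make there. Best responses exist by backward induction. A policy is *ε-IC* if, after every such history and offer, obeying from then on is within $\varepsilon$ of optimal for the agent. *IC* means 0-IC.

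Let $\mathrm{OPT}(B)$ be the supremum of the principal's expected utility over all policies with cap $B$ and all best responses to them. This is at least the benchmark of [1], which is the best value of an IC policy.

A *promise-form policy* remembers only one number, called the promise. It consists of the following.

- Finite sets $I_h(s)$ of promises, with $|I_1(s)|=1$ and $I_{H+1}(s)=\{0\}$.
- For each *node* $(h,s,i)$, where $h\le H$ and $i\in I_h(s)$, a finitely supported distribution over offers.
- For each of these offers and each next state $t$, a deterministic next promise in $I_{h+1}(t)$.

After an offer outside the support, which never occurs, the next promise is a fixed element of $I_{h+1}(t)$. Thus every history determines a node. The policy is *honest* if each promise equals the agent's expected remaining utility from obeying.

### Previous results

The main theorem of [1] (Theorem 6.2) treats $B$ as a constant. In time polynomial in the input length and $1/\varepsilon$, it computes an ε-IC promise-form policy whose value is at least the IC optimum. The policy has $O(H^4B/\varepsilon)$ promises and $O(H^4B|S||A|/\varepsilon)$ contracts. A separate three-stage conversion (Theorem 5.3 of [1]) makes it IC and honest, at a loss of $(H+1)\sqrt\varepsilon$. The method builds on work of Bernasconi et al. [2] on Bayesian persuasion.

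We know of no other proof of these results. The closest alternative is due to Gan, Majumdar, Mandal and Radanovic [4]. They obtain exactly IC, nearly optimal policies by approximating two-dimensional value sets with polygons and reconstructing the policy during play. Their model reveals the agent's action after each step. Their result gives neither value at least the optimum nor an explicit promise-form policy.

### What we prove

**Theorem 1.** Let $B>0$, $\varepsilon>0$ and $N=\lceil 4H^2B/\varepsilon\rceil+1$. In time polynomial in the input length and $N$, one can compute direct promise-form policies $\sigma$ and $\sigma^+$ with the following properties.

**(a)** The policy $\sigma$ has cap $B$, is ε-IC, and has value at least $\mathrm{OPT}(B)$. It uses at most $N$ distinct promises and at most $H|S||A|N$ contracts.

**(b)** The policy $\sigma^+$ has cap $B+\varepsilon/H$, is IC and honest, and has value at least $\mathrm{OPT}(B)-\varepsilon$. It uses at most $N$ promises per step.

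Part (a) is the main theorem of [1], with a simpler algorithm and smaller size bounds. Part (b) is proved along the way. Applying it with a slightly smaller cap gives the final result of [1].

**Corollary 2.** Let $B\ge1$ and $0<\gamma\le 1$. In time polynomial in the input length, $B$ and $1/\gamma$, one can compute a direct, honest, IC promise-form policy with cap $B$ and value at least $\mathrm{OPT}(B)-\gamma$. It uses $O(H^3B/\gamma^2)$ promises per step, and only $O(H^2B/\gamma)$ if $B\ge2$.

The construction in [1] uses $O(H^5B/\gamma^2)$ promises per step. The hypothesis $B\ge1$ is implicit there too. That paper takes $B$ "sufficiently big", and its conversion pays $(1-\sqrt\varepsilon)p+\sqrt\varepsilon\,r$, which can exceed a cap below 1.

We use one external fact [7, Chapters 10, 13 and 14]. For a linear program over a rational polytope, one can find an optimal vertex or detect infeasibility in polynomial time. Moreover, every vertex has bit length polynomial in that of the constraints alone.

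## 2. Proof of Theorem 1

Put $\delta=\varepsilon/(4H)$ and $D=\{0,\delta,\dots,(N-1)\delta\}$, so that $\max D\ge HB$. For $x\in[0,\max D]$, let $\lfloor x\rfloor_\delta$ and $\lceil x\rceil_\delta$ denote $x$ rounded down and up to $D$.

### 2.1 The table

Working backwards, we compute sets $I_h(s)\subseteq D$ and numbers $M_h(s,i)$ for $i\in I_h(s)$. Start with $I_{H+1}(s)=\{0\}$ and $M_{H+1}(s,0)=0$.

Fix $h\le H$ and $s$, and omit them from $P$, $r$ and $c$. A *plan* $y$ consists of nonnegative numbers $y_a$ and $y_{atbk}$, indexed by $a\in A$, $t\in S$, $b\in\{0,B\}$ and $k\in I_{h+1}(t)$, such that
$$
\sum_a y_a=1,\qquad \sum_{b,k}y_{atbk}=y_a\quad\text{for all }a,t.
$$
The plan recommends $a$ with probability $y_a$. If the next state is $t$, it then pays $b$ and promises $k$ with probability $y_{atbk}/y_a$. Define the linear functions
$$
\begin{aligned}
U_{aa'}(y)&=\sum_{t,b,k}P(t\mid a')\,y_{atbk}\,\bigl(b+k-c(a')\bigr),\\
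u(y)&=\sum_a U_{aa}(y),\\
v(y)&=\sum_{a,t,b,k}P(t\mid a)\,y_{atbk}\,\bigl(r(t)-b+M_{h+1}(t,k)\bigr).
\end{aligned}
$$
If promises are taken at face value, $U_{aa'}(y)/y_a$ is the utility of an agent who is told $a$ and plays $a'$. Let $X_h(s)$ be the polytope of plans satisfying
$$
U_{aa}(y)\ge U_{aa'}(y)\quad\text{for all }a,a'. \tag{1}
$$
For each $i\in D$, solve the linear program
$$
\text{maximize } v(y)\quad\text{subject to}\quad y\in X_h(s),\quad |u(y)-i|\le\delta. \tag{2}
$$
Let $I_h(s)$ be the set of $i$ for which (2) is feasible. For such $i$, let $y^i$ be an optimal vertex, and set $M_h(s,i)=v(y^i)$.

### 2.2 Two properties of the table

The first lemma says that the table dominates every policy.

**Lemma 3.** Fix a policy with cap $B$ and a best response. Let $u_\tau$ and $v_\tau$ be the agent's and the principal's expected remaining utilities after a history $\tau$. If $\tau$ ends in state $s$ at step $h$, then each $i\in\{\lfloor u_\tau\rfloor_\delta,\lceil u_\tau\rceil_\delta\}$ lies in $I_h(s)$ and satisfies $M_h(s,i)\ge v_\tau$.

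*Proof.* The zero-cost action and the cap give $0\le u_\tau\le HB$, so the roundings are defined. We use backward induction. At step $H+1$ we have $u_\tau=v_\tau=0$, and the claim holds.

For $h\le H$, draw an offer $o$ from the policy at $\tau$. Let $p_o$ be its contract and $a_o$ the agent's response. For each $t$, write $\tau ot$ for the extended history. Given $o$, randomly round $p_o(t)$ to $b_t\in\{0,B\}$ and $u_{\tau ot}$ to $k_t\in\{\lfloor u_{\tau ot}\rfloor_\delta,\lceil u_{\tau ot}\rceil_\delta\}$, preserving both means. By induction, $k_t\in I_{h+1}(t)$ and $M_{h+1}(t,k_t)\ge v_{\tau ot}$. Hence
$$
y_a=\Pr[a_o=a],\qquad y_{atbk}=\Pr[a_o=a,\ b_t=b,\ k_t=k]
$$
defines a plan with $v(y)\ge v_\tau$. Since the means are preserved,
$$
U_{aa'}(y)=\sum_{o:\,a_o=a}\Pr[o]\,\Bigl[\sum_tP(t\mid a')\bigl(p_o(t)+u_{\tau ot}\bigr)-c(a')\Bigr].
$$
The bracket is the agent's utility from playing $a'$ and best responding afterwards, so it is largest at $a'=a_o$. Thus (1) holds, and $u(y)=u_\tau$. So $y$ is feasible in (2) for both values of $i$. ∎

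In particular, every $I_h(s)$ is nonempty. The second lemma replaces a lottery over promises by a single promise.

**Lemma 4.** Let $k$ be a random element of $I_h(s)$ with mean $q$. Then some $z\in\{\lfloor q\rfloor_\delta,\lceil q\rceil_\delta\}$ lies in $I_h(s)$ and satisfies $M_h(s,z)\ge\mathbb E\,M_h(s,k)$.

*Proof.* For $h=H+1$, take $z=0$. Otherwise, the average plan $\bar y=\mathbb E\,y^k$ lies in $X_h(s)$. By linearity, $v(\bar y)=\mathbb E\,M_h(s,k)$ and $|u(\bar y)-q|\le\delta$. Take $z=\lfloor q\rfloor_\delta$ if $u(\bar y)\le q$, and $z=\lceil q\rceil_\delta$ otherwise. Then $z$ and $u(\bar y)$ both lie in $[q-\delta,q]$, or both lie in $[q,q+\delta]$. So $\bar y$ is feasible in (2) for $i=z$. ∎

### 2.3 The policy σ and its value

Consider a node $(h,s,i)$ and write $y=y^i$. For each $a$ with $y_a>0$ and each $t$, let $(b,k)$ have the distribution $y_{atbk}/y_a$, and put
$$
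p_a(t)=\mathbb E\,b\in[0,B],\qquad q_a(t)=\mathbb E\,k.
$$
Apply Lemma 4 to $k$ at step $h+1$ and state $t$. It gives $z_a(t)\in I_{h+1}(t)$ with
$$
|z_a(t)-q_a(t)|\le\delta,\qquad M_{h+1}(t,z_a(t))\ge\mathbb E\,M_{h+1}(t,k). \tag{3}
$$
At this node, $\sigma$ offers $(p_a,a)$ with probability $y_a$. If the next state is $t$, its next promise is $z_a(t)$. From initial state $s$, it starts with a promise maximizing $M_1(s,\cdot)$, and the other promises at step 1 are discarded.

Under obedience, the principal's remaining utility at each node is at least $M_h(s,i)$. Indeed, by backward induction and (3), it is at least
$$
\sum_{a:\,y_a>0} y_a\sum_tP(t\mid a)\bigl(r(t)-p_a(t)+M_{h+1}(t,z_a(t))\bigr)\ \ge\ v(y)=M_h(s,i).
$$
By Lemma 3 at step 1, $\sigma$ has value at least $\mathrm{OPT}(B)$.

### 2.4 Tips and incentives

Each node has two rounding errors. The plan delivers $u(y)$ instead of $i$, and the next promise is $z_a(t)$ instead of $q_a(t)$. We settle both in cash, adding a constant to keep the amount nonnegative. Define the *tip*
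$$
d_a(t)=2\delta+\bigl(i-u(y)\bigr)+\bigl(q_a(t)-z_a(t)\bigr).
$$
By (2) and (3), $0\le d_a(t)\le4\delta=\varepsilon/H$. So along any play, the tips total between $0$ and $\varepsilon$.

Let $\sigma^+$ be $\sigma$ with each contract $p_a$ replaced by $p_a+d_a$, and with each promise $i$ at step $h$ renamed
$$
w_h(i)=i+2\delta(H+1-h).
$$
Then $\sigma^+$ has cap $B+\varepsilon/H$ and value at least $\mathrm{OPT}(B)-\varepsilon$.

**The policy $\sigma^+$ is IC and honest.** We show by backward induction that, at node $(h,s,i)$, obedience is optimal after every offer and gives the agent $w_h(i)$ on average. The base case is $w_{H+1}(0)=0$.

Suppose the agent is told $a$, plays $a'$, and then continues optimally. By induction, obeying is an optimal continuation, and the agent's utility is
$$
\sum_tP(t\mid a')\Bigl(p_a(t)+d_a(t)+w_{h+1}(z_a(t))\Bigr)-c(a')
\;=\;\frac{U_{aa'}(y)}{y_a}+w_h(i)-u(y). \tag{4}
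$$
The equality holds because $d_a(t)+w_{h+1}(z_a(t))=q_a(t)+w_h(i)-u(y)$.

By (1), the right side of (4) is largest at $a'=a$. Setting $a'=a$ and averaging with weights $y_a$ gives $u(y)+w_h(i)-u(y)=w_h(i)$. This completes the induction.

**The policy $\sigma$ is ε-IC.** Both policies are direct, and they generate recommendations and move between nodes in the same way. So, starting from any node and recommendation, the agent's strategies against them correspond. Each strategy's utility under $\sigma$ is its utility under $\sigma^+$ minus the expected tips, which lie in $[0,\varepsilon]$. Obedience is optimal under $\sigma^+$, so it is within $\varepsilon$ of optimal under $\sigma$.

### 2.5 Size and running time

All promises of $\sigma$ lie in $D$. There are at most $H|S|N$ nodes, each with at most $|A|$ contracts. We solve $H|S|N$ linear programs, each with $O(|S||A|N)$ variables.

It remains to bound the bit lengths. The numbers $M_{h+1}(t,k)$ occur only in the objective of (2), and the constraints involve only input numbers and grid points. So all the vertices $y^i$ have polynomial bit length, uniformly in $h$.

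Let $Q$ be the product of the denominators of all input numbers and all coordinates of these vertices. It has polynomial bit length. By induction, the formula for $v$ shows that $Q^{2(H+1-h)+1}M_h(s,i)$ is an integer and that $|M_h(s,i)|\le (H+1-h)(1+B)$. So the objectives also have polynomial bit length. Both policies are read off from the vertices with polynomially many arithmetic operations. This proves Theorem 1. ∎

## 3. Keeping the tips under the cap

For Corollary 2, we reserve a little of the cap for tips. To see that this costs little, we give the agent a small share of the reward. This device is due to Dütting, Roughgarden and Talgam-Cohen [3], and it underlies the conversion in [1]. Here it appears only in the analysis.

**Lemma 5.** Let $0<\lambda<1$.

1. If $B\ge1$, then $\mathrm{OPT}(B-\lambda^2)\ge\mathrm{OPT}(B)-2\lambda H$.
2. If $B\ge2$, then $\mathrm{OPT}(B-\lambda)\ge\mathrm{OPT}(B)-2\lambda H$.

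*Proof.* Let $\pi$ be a policy with cap $B$. Form $\pi'$ by replacing each contract $p$ offered at step $h$ in state $s$ with
$$
p'(t)=\theta\bigl((1-\lambda)p(t)+\lambda r_h(s,t)\bigr).
$$
In case 1, take $\theta=1-\lambda^2/B$, so that $p'\le\theta B=B-\lambda^2$. In case 2, take $\theta=1$, so that $p'\le(1-\lambda)B+\lambda\le B-\lambda$.

The map $p\mapsto p'$ is injective, so the old history can be recovered from the new one. Hence $\pi'$ is well defined, and strategies against $\pi$ and $\pi'$ correspond. On histories outside the image, which never occur, define $\pi'$ arbitrarily within its cap.

Suppose a strategy gives the agent $u$ and the principal $v$ under $\pi$. Under $\pi'$ it gives them
$$
u+\lambda v-e\qquad\text{and}\qquad(1-\lambda)v+e,
$$
where $e\in[0,\lambda^2H]$ is the expected total payment removed by the factor $\theta$.

Let $(u,v,e)$ be these quantities for any best response to $\pi$, and let $(u',v',e')$ be those for a best response to $\pi'$. Then
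$$
u\ge u',\qquad u'+\lambda v'-e'\ge u+\lambda v-e.
$$
Adding gives $v'\ge v-\lambda H$. Since $v'\le H$, the principal's utility under $\pi'$ is
$$
(1-\lambda)v'+e'\ge v'-\lambda H\ge v-2\lambda H.
$$
Take the supremum over $\pi$ and its best responses. ∎

*Proof of Corollary 2.* Let $\lambda=\gamma/(3H)$. Put $\kappa=\lambda$ if $B\ge2$, and $\kappa=\lambda^2$ otherwise. Apply Theorem 1(b) with cap $B-\kappa$ and $\varepsilon=\kappa H$. The resulting policy is direct, IC and honest, and has cap $B$. By Lemma 5, its value is at least
$$
\mathrm{OPT}(B-\kappa)-\kappa H\ge\mathrm{OPT}(B)-3\lambda H=\mathrm{OPT}(B)-\gamma.
$$
It has $O(HB/\kappa)$ promises per step, which gives both stated bounds. ∎

## 4. Credit and comparison

Promised utility as a state variable goes back to Spear and Srivastava [8]. Linear programs over lotteries on a grid of promises are due to Phelan and Townsend [6]. Relaxing the promise constraint by $\delta$ and rounding a lottery to a neighbouring grid point follow [1, 2]. Exchanging continuation utility for cash between risk-neutral parties is a standard idea; see Levin [5].

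The new step is to use that exchange to cancel both discretization errors exactly, and to deduce approximate incentive compatibility from exact incentive compatibility. This reverses the order of [1]. Together with Lemmas 3 and 4, it removes the following parts of the original proof.

| In [1] | Here |
|---|---|
| The revelation principle and the existence of an optimal honest promise-form policy (Sections 2.3 and 4.3) | Not needed, since Lemma 3 applies to any policy |
| A mixed-integer quadratic program, its relaxation, and their reduction to a linear program (Section 6.1, Appendix E) | Program (2) is the definition |
| Interval and concavity lemmas for rounding (Appendix E) | Lemma 4, which uses only that an average of plans is a plan |
| Accumulation of honesty errors, and then of incentive errors (Section 4.3, Appendix B) | Identity (4), which has no error term |
| Three algorithms that change contracts, recommendations and promises (Section 5, Appendix C) | Identity (4) again, with Lemma 5 for the cap |

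The tips also settle a point that the original argument passes over. Appendices D and E of [1] treat the error from rounding the next promise as a constant common to both sides of an incentive constraint. That error depends on the next state, so its expectation can depend on the action played. Here, Lemma 3 rounds without changing means, and the tip cancels the remaining error separately in each next state.

## References

[1] M. Bollini, F. Bacchiocchi, M. Castiglioni, A. Marchesi and N. Gatti. Contracting with a reinforcement learning agent by playing trick or treat. arXiv:2410.13520, 2024.

[2] M. Bernasconi, M. Castiglioni, A. Marchesi and M. Mutti. Persuading farsighted receivers in MDPs: the power of honesty. *Advances in Neural Information Processing Systems* 36, 2023.

[3] P. Dütting, T. Roughgarden and I. Talgam-Cohen. The complexity of contracts. *SIAM Journal on Computing* 50(1):211–254, 2021.

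[4] J. Gan, R. Majumdar, D. Mandal and G. Radanovic. Stochastic principal-agent problems: computing and learning optimal history-dependent policies. *Advances in Neural Information Processing Systems* 38, 2025. Preprint: arXiv:2306.03832.

[5] J. Levin. Relational incentive contracts. *American Economic Review* 93(3):835–857, 2003.

[6] C. Phelan and R. M. Townsend. Computing multi-period, information-constrained optima. *Review of Economic Studies* 58(5):853–881, 1991.

[7] A. Schrijver. *Theory of Linear and Integer Programming*. Wiley, 1986.

[8] S. E. Spear and S. Srivastava. On repeated moral hazard with discounting. *Review of Economic Studies* 54(4):599–617, 1987.
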